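\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ag}{\mathsf{A}_g}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
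\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem*{convention}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Subvarieties of abelian varieties]{On multiplicative Chow--K\"unneth decompositions and subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a morphism from a variety with a multiplicative Chow--K\"unneth decomposition to a very general abelian variety of dimension at least $3$ is constant or surjective. The same holds for very general Jacobians. The obstruction is an analogue of the Ceresa cycle, which we show to be non-zero for every proper subvariety of positive dimension. For curves we obtain more: any curve with a non-constant map to such an abelian variety has a Ceresa cycle of infinite order modulo algebraic equivalence.
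\end{abstract}

\maketitle

\section{Introduction}

The rational Chow ring of an abelian variety carries a second grading, discovered by Beauville \cite{Beau}. Shen and Vial \cite{SV} isolated the structure behind it, a {\em multiplicative Chow--K\"unneth decomposition\/} (``MCK decomposition'' from now on). This is a splitting of the motive $h(X)=\bigoplus h^i(X)$ that turns it into a graded algebra.

Which varieties have such a decomposition? For a curve $C$, the question is whether the Ceresa cycle $[C]-(-1)_\ast[C]$ in $\jac(C)$ is torsion for a suitable base point \cite[Proposition 3.1]{FLV}. It is for hyperelliptic curves, and by Ceresa's theorem \cite{Cere} it is not for a very general curve of genus $\ge 3$. Laterveer \cite{Lat} showed that the Humbert curves, which are not hyperelliptic, also have an MCK decomposition, and there are further examples in \cite{QZ}, \cite{LS}. So there is no evident geometric criterion even in dimension one.

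In this paper we give a restriction, valid in every dimension, on the Albanese map of a variety with an MCK decomposition.

\begin{nonumbering}[=Theorems \ref{main} and \ref{main1}, with Proposition \ref{examples}]
Let $g\ge 3$. Let $A$ be a very general abelian variety of dimension $g$ with a polarization of any given type, or the Jacobian of a very general curve of genus $g$.
\begin{enumerate}[(1)]
\item If $X$ is a smooth projective variety with an MCK decomposition, then every morphism $X\to A$ is constant or surjective.
\item If $C$ is a smooth projective curve with a non-constant morphism to $A$, then the Ceresa cycle of $C$ has infinite order modulo algebraic equivalence.
\end{enumerate}
Both statements also hold for a very general member of any subvariety of codimension $\le g-3$ of the moduli space of polarized abelian varieties.
\end{nonumbering}

Thus no proper subvariety of $A$ of positive dimension, whatever its degree and singularities, is dominated by a variety with an MCK decomposition. For instance, a very general theta divisor of dimension $\ge 2$ has no MCK decomposition. The theorem is false for $g=2$, and false for hyperelliptic Jacobians of any dimension (Remark \ref{sharp}). For an arbitrary abelian variety $A$ we prove a rigidity statement: the images in $A$ of varieties with an MCK decomposition fall into countably many translation classes (Theorem \ref{rigid}).

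The closest earlier results concern curves. Pirola \cite{Pir} proved that a very general abelian variety of dimension $\ge 3$ receives no non-constant map from a hyperelliptic curve, and that hyperelliptic curves in any abelian variety are rigid up to translation. Voisin \cite{Vgon} developed this into a study of zero-cycles on abelian varieties. The theorem above contains both Pirola's non-existence theorem and Ceresa's theorem. Ceresa's theorem was extended by Collino--Pirola \cite{CP} and Pirola--Zucconi \cite{PZ} to families of curves having many moduli in proportion to their genus, and there are recent non-vanishing results for particular families in \cite{BDDS}, \cite{SS}. Part (2) applies to curves of arbitrarily large genus depending on as few as six parameters.

The obstruction in part (1) is the following. If $f\colon X\to A$ has an image of dimension $n$, where $0<n<g$, then the pullback
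\[ f^\ast\colon\ h^{n+1}_{\prim}(A)\ \to\ h(X) \]
is homologically trivial. Let everything vary over a complete curve in moduli. The cohomology class of this cycle on the total space has a self-intersection number, and this number is a non-zero multiple of the canonical height of the image of $f$. The height is positive by the geometric Bogomolov conjecture, proved by Gao and Habegger \cite{GH}. On the other hand, an MCK decomposition forces the class to be supported on finitely many fibres. We have no control over the singularities of these fibres, but we can arrange that the ambient abelian varieties are Hodge-generic. A comparison of Hodge types then shows that these fibres contribute nothing.

Detecting the Ceresa cycle through a self-intersection number is an idea we take from Zhang \cite{Zh}. Multiplicative splittings of the cohomology of families were introduced by Voisin \cite{Vdec}. The calculus with twisted classes of degree one, which we use throughout, is modelled on that of Kawazumi and Morita \cite{KM}.

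\begin{convention}
Varieties are irreducible and defined over $\C$. Chow groups and Chow motives have rational coefficients, and motives are contravariant. Cohomology is singular cohomology, with $\QQ$-coefficients unless stated otherwise. A local system on the base of a family and its pullback to the total space are denoted by the same letter. We write $\Ag$ for a component of the moduli space of $g$-dimensional abelian varieties with a polarization of fixed type, and with a level structure making the moduli problem fine.
\end{convention}

\section{Preliminaries}

\subsection{MCK decompositions}

\begin{definition}[\cite{SV}]
Let $X$ be a smooth projective variety. An {\em MCK decomposition\/} of $X$ is a decomposition $h(X)=\bigoplus_i h^i(X)$, given by projectors $\pi^i_X$, such that the cohomology of $h^i(X)$ is $H^i(X)$, and such that the multiplication $h(X)\otimes h(X)\to h(X)$ sends $h^i(X)\otimes h^j(X)$ into $h^{i+j}(X)$.
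\end{definition}

An abelian variety $A$ of dimension $g$ has a canonical MCK decomposition, in which multiplication by $N$ acts on $h^i(A)$ as $N^i$ \cite{DM}. The product $h^1(A)^{\otimes m}\to h^m(A)$ is a split surjection \cite{Ku2}. For $m\le g$, a polarization determines a direct summand $h^m_\prim(A)$ of $h^m(A)$, with projector $\pi^m_\prim$, whose cohomology is the primitive cohomology $H^m_\prim(A)$ \cite{Ku1}. All of these projectors exist for abelian schemes.

\begin{lemma}\label{graded}
Let $X$ be a variety with an MCK decomposition, and let $f\colon X\to A$ be a morphism to an abelian variety. After composing $f$ with a translation, one has
\[ \pi^m_X\circ f^\ast\circ\pi^m_A=f^\ast\circ \pi^m_A\qquad\hbox{for all }m. \]
\end{lemma}

\begin{proof}
The map $f\mapsto f^\ast\circ\pi^1_A$ induces an isomorphism
\[ \Mor(X,A)\otimes\QQ\ \cong\ \Hom(h^1(A),h(X)). \]
Indeed, $h^1(A)^\vee=h^1(\hat A)(1)$, so the right-hand side is the part of $\mathrm{Pic}(\hat A\times X)_\QQ$ on which multiplication by $N$ on $\hat A$ acts as $N$. This is $\Mor(X,A)\otimes\QQ$, by the universal property of the Poincar\'e bundle. In particular, a homologically trivial morphism $h^1(A)\to h(X)$ comes from a constant map, and so it factors through the unit $\epsilon\colon \mathbf{1}\to h(X)$.

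This applies to $\pi^i_X\circ f^\ast\circ\pi^1_A$ for $i\ne 1$. Since $\Hom(\mathbf 1,h(X))=\QQ$, we have $\pi^i_X\circ\epsilon=0$ for $i\neq 0$. Hence the components with $i\ge 2$ vanish. The component with $i=0$ is an element of $A(\C)\otimes\QQ$, and as $A(\C)$ is divisible it can be removed by a translation. Now $f^\ast$ sends $h^1(A)$ into $h^1(X)$. Since $f^\ast$ is a morphism of algebras and $h^1(A)^{\otimes m}\to h^m(A)$ is split surjective, $f^\ast$ sends $h^m(A)$ into $h^m(X)$.
\end{proof}

\subsection{Complete curves in moduli}

A polarized abelian variety is {\em Hodge-generic\/} if its Hodge group is the full group $\Sp_{2g}$. The points of $\Ag$ that are not Hodge-generic form a countable union of algebraic subvarieties.

\begin{definition}
A closed subvariety $S\subset\Ag$ of dimension $\ge 2$ is {\em generic in codimension one\/} if
\begin{enumerate}[(a)]
\item the points of $S$ that are not Hodge-generic lie in a countable union of subvarieties of codimension $\ge 2$ in $S$;
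\item the closure $\bar S$ of $S$ in the Satake compactification has boundary $\bar S\setminus S$ of codimension $\ge 2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{examples}
Let $g\ge 3$. The following are generic in codimension one: any closed subvariety of $\Ag$ of codimension $\le g-3$ (in particular $\Ag$ itself), and the closure of the Jacobian locus.
\end{proposition}

\begin{proof}
For $g=3$ all these varieties equal $\Ag$, so in the Jacobian case we assume $g\ge 4$.

Condition (b) holds in the first case because the Satake boundary has codimension $g$. In the second case the boundary has dimension $3g-6$, the decomposable members form a locus of dimension $3g-5$ \cite{Hoyt}, and the hyperelliptic locus has dimension $2g-1\le 3g-5$. So (b) holds, and the general point of any divisor of $S$ is the Jacobian of a smooth non-hyperelliptic curve.

For (a), let $D\subset S$ be an irreducible divisor and $A$ a very general point of $D$. We must show that $A$ is Hodge-generic. The tangent space $T$ of $D$ at $A$ is a space of symmetric bilinear forms on $H^{1,0}(A)$. It has two properties:
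\begin{enumerate}[(i)]
\item $T$ contains a form of rank one;
\item there are no non-zero subspaces $W_1,W_2\subset H^{1,0}(A)$ with $\dim W_1+\dim W_2\ge g$ and $T(W_1,W_2)=0$.
\end{enumerate}
In the first case $T$ has codimension $\le g-2$. Then (i) holds because the Veronese variety has dimension $g-1$, and (ii) holds because $W_1\cdot W_2\subset\sym^2H^{1,0}(A)$ has dimension $\ge g-1$. In the second case $A=\jac(C)$, and $T\subset H^0(C,2K_C)^\vee$ is the annihilator of a quadratic differential $q$. Evaluation at a zero of $q$ gives (i). The subspace $W_1\cdot W_2\subset H^0(C,2K_C)$ has dimension $\ge g-1>1$, which gives (ii).

Let $\fg\subset\fsp(H^1(A,\C))$ be the complex Lie algebra of the Hodge group. Every Hodge tensor of $A$ remains Hodge along $D$. Therefore $T$, viewed inside $\Hom(H^{1,0},H^{0,1})$, is contained in $\fg$.

Suppose that $H'\subset H^1(A,\C)$ is a proper non-zero $\fg$-submodule. Then $H'=H'^{1,0}\oplus H'^{0,1}$, and after complex conjugation we may assume $\dim H'^{1,0}\ge\dim H'^{0,1}$. Taking $W_1=H'^{1,0}$, and for $W_2$ the annihilator of $H'^{0,1}$, we contradict (ii). So $\fg$ acts irreducibly.

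Let $\psi$ be the symplectic form. By (i), $\fg$ contains $N_v=\psi(\cdot,v)v$ for some $v\neq0$, and hence $N_w$ for all $w$ in the orbit $O$ of $v$ under the complexified Hodge group. This orbit is irreducible and spans $H^1(A,\C)$. A subspace stable under $N_w$ contains $w$ or is orthogonal to $w$. So a subspace stable under all the $N_w$ contains $O$ or is orthogonal to $O$, which shows that the $N_w$ generate an irreducible Lie algebra. An irreducible Lie subalgebra of $\fsp$ generated by elements of the form $N_w$ is all of $\fsp$ \cite[Lemme 5.11]{Weil1}.
\end{proof}

\begin{lemma}\label{curve}
Let $S\subset\Ag$ be generic in codimension one, and let $T\to S$ be a dominant morphism of varieties. There exist a smooth projective curve $B$, a non-empty affine open $U\subset B$ and a morphism $U\to T$ such that:
\begin{enumerate}[(i)]
\item the composition $U\to S$ extends to a non-constant morphism $B\to S$;
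\item the very general point of $B$, and every point of $B\setminus U$, maps to a Hodge-generic point.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $T$ by a locally closed subvariety, we may assume that it is finite \'etale over a dense open $S^\circ\subset S$. Let $B_0\subset\bar S$ be a very general complete intersection curve. It avoids any prescribed countable family of subvarieties of codimension $\ge 2$. By (b) it lies in $S$, and by (a) all of its points are Hodge-generic. It also meets $S^\circ$. Take for $U$ a smooth affine open subset of a component of the preimage of $B_0$ in $T$, and for $B$ its smooth completion.
\end{proof}

Lemma \ref{curve} will be used as follows. Fix a countable algebraically closed subfield $k_0\subset\C$ over which $S$ is defined. By a {\em very general\/} point of $S$ we mean a complex point lying over the generic point of $S_{k_0}$. Let $A$ be such a point. Any finite collection of varieties, morphisms, cycles and rational equivalences involving $A$ is defined over a finitely generated extension of $k_0(S)$. It therefore spreads out over a smooth variety $T$ dominating $S$, and it can then be pulled back to $U$. We call this {\em spreading out over $U$}. The abelian variety itself spreads out to an abelian scheme $\cA$ over all of $B$. This abelian scheme is not isotrivial, and its geometric generic fibre is simple.

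\subsection{Cohomology of families}

Let $p\colon\cX\to T$ be a smooth projective morphism to a smooth variety, and let $\LL$ be a local system on $T$. Relative correspondences act on $H^\ast(\cX,\LL)$, compatibly with composition. They preserve the Leray filtration, and they act on its graded pieces $H^j(T,R^{i-j}p_\ast\QQ\otimes\LL)$ through their action on the fibres. If the base is an affine curve $U$, the filtration reduces to an exact sequence
\begin{equation}\label{leray}
0\to H^1(U,R^{i-1}p_\ast\QQ\otimes\LL)\to H^i(\cX,\LL)\to H^0(U,R^ip_\ast\QQ\otimes\LL)\to 0 .
\end{equation}

\begin{lemma}\label{cup}
Let $p\colon\cZ\to B$ be a morphism from a projective variety to a smooth projective curve, and let $U\subset B$ be a non-empty Zariski open subset. Let $x,y$ be cohomology classes on $\cZ$ with coefficients in local systems on $B$. If $x$ vanishes on $p^{-1}(U)$, and $y$ vanishes on each fibre over $B\setminus U$, then $x\cup y=0$.
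\end{lemma}

\begin{proof}
By proper base change, $y$ vanishes on $p^{-1}(D)$, where $D$ is a union of small discs around the points of $B\setminus U$. So $x\cup y$ lifts to the cohomology of $\cZ$ relative to $p^{-1}(U)\cup p^{-1}(D)=\cZ$.
\end{proof}

\subsection{The tautological class of an abelian scheme}\label{ss:taut}

Let $\pi\colon\cA\to T$ be a polarized abelian scheme of relative dimension $g$ over a smooth variety. Let $\HH=(R^1\pi_\ast\QQ)^\vee$, with its symplectic form $\psi$. There is a unique class
\[ k_\cA\in H^1(\cA,\HH) \]
that vanishes on the zero section and restricts on each fibre $A$ to the identity in $H^1(A)\otimes H_1(A)$. By the same uniqueness on $\cA\times_T\cA$, we have $(u+v)^\ast k_\cA=u^\ast k_\cA+v^\ast k_\cA$ for $T$-morphisms $u,v$ to $\cA$.

Multiplication by $N$ acts on the graded piece $H^{j}(T,R^{i-j}\pi_\ast\QQ\otimes\LL)$ as $N^{i-j}$. Hence:
\begin{equation}\label{eigen}
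\hbox{a class $x\in H^i(\cA,\LL)$ with $[N]^\ast x=N^ix$ is determined by its restriction to one fibre.}
\end{equation}
It follows that, with the appropriate sign for $\psi$, the class
\[ \theta=\tfrac12\,\psi(k_\cA,k_\cA)\in H^2(\cA) \]
is the first Chern class of a symmetric, rigidified, relatively ample $\QQ$-line bundle.

For $m\le g$, let $\VV\subset R^m\pi_\ast\QQ=\bigwedge^m\HH^\vee$ be the primitive part. The form $(a,b)\mapsto\int_A a\,b\,\theta^{g-m}$ is non-degenerate on $\VV$; write $Q$ for the dual form on $\VV^\vee$. A multiple of the $m$-th power of $k_\cA$ projects to a class
\[ \kappa\in H^m(\cA,\VV^\vee) \]
whose restriction to each fibre is the inclusion $H^m_\prim(A)\subset H^m(A)$. By \eqref{eigen}, $\kappa$ is fixed by the relative projector $\pi^m_\prim$.

\begin{lemma}\label{square}
We have $Q(\kappa,\kappa)=c\,\theta^m$ in $H^{2m}(\cA)$, for a constant $c\neq 0$.
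\end{lemma}

\begin{proof}
By \eqref{eigen} it suffices to check this on a fibre $A$. There the left-hand side is $\pm\sum_i e_i\wedge e_i^\ast$, for dual bases $(e_i)$ and $(e_i^\ast)$ of $H^m_\prim(A)$. This is an $\Sp_{2g}$-invariant element of $\bigwedge^{2m}H^1(A)$, so it equals $c\,\theta^m$ for some $c$. Multiplying by $\theta^{g-m}$ and integrating gives $c\int_A\theta^g=\pm\dim H^m_\prim(A)\neq0$.
\end{proof}

\begin{lemma}\label{hodge}
Let $A$ be Hodge-generic, let $m\le g$, and let $h\colon Z\to A$ be a morphism from a projective scheme of dimension $<m$. Then $h^\ast$ vanishes on $H^m_\prim(A)$.
\end{lemma}

\begin{proof}
The mixed Hodge structure $H^m(Z)$ has $F^m=0$ \cite[Th\'eor\`eme 8.2.4]{Hodge3}. So the kernel of $h^\ast$ on $H^m_\prim(A)$ is a Hodge substructure containing $H^{m,0}(A)\neq0$. But $H^m_\prim(A)$ is an irreducible representation of the Hodge group $\Sp_{2g}$.
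\end{proof}

We need one result from Diophantine geometry.

\begin{theorem}[Gao--Habegger \cite{GH}]\label{bog}
Let $\cA\to B$ be a non-isotrivial polarized abelian scheme of relative dimension $g$ over a smooth projective curve, with simple geometric generic fibre. Let $\cY\subset\cA$ be a closed subvariety dominating $B$, with fibres of dimension $n$, where $0<n<g$. Then $\theta^{n+1}\cdot\cY>0$.
\end{theorem}

\begin{proof}
Up to a positive factor, this number is the canonical height of the generic fibre of $\cY$. It is non-negative, and it vanishes exactly when the generic fibre has a dense set of small points \cite[Corollary 4.4]{Gub}. The $\overline{\C(B)}/\C$-trace of the generic fibre of $\cA$ is zero. So by the geometric Bogomolov conjecture \cite[Theorem 1.1]{GH} (see also \cite{CGHX}), small points are dense only in unions of torsion translates of abelian subvarieties. There are no abelian subvarieties of dimension $n$.
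\end{proof}

\section{The main results}

\begin{theorem}\label{main}
Let $S\subset\Ag$ be generic in codimension one, and let $A$ be a very general point of $S$. Let $X$ be a smooth projective variety, and let $f\colon X\to A$ be a morphism whose image has dimension $n$, where $0<n<g$. Then the cycle
\[ c(f):=f^\ast\circ\pi^{n+1}_\prim\ \in\ \Hom(h(A),h(X)) \]
is homologically trivial and non-zero. More precisely, no $\Gamma\in\mathrm{End}(h(X))$ acting as zero on $H^n(X)$ satisfies $\Gamma\circ c(f)=c(f)$.

Consequently, $X$ has no MCK decomposition.
\end{theorem}

\begin{proof}
Put $m=n+1$. Lemma \ref{hodge}, applied to $f(X)$, shows that $c(f)$ is homologically trivial. If $c(f)=0$, then $\Gamma=0$ is a correspondence as in the statement. If $X$ has an MCK decomposition, then by Lemma \ref{graded} the projector $\Gamma=\pi^m_X$ is such a correspondence, for a translate of $f$. It therefore suffices to assume that $\Gamma$ exists and to reach a contradiction.

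Spread out $X$, $f$, $\Gamma$ and the relation $\Gamma\circ c(f)=c(f)$ over an affine curve $U\subset B$, as explained after Lemma \ref{curve}. We obtain an abelian scheme $\cA\to B$, a smooth projective family $p\colon\cX\to U$, and a $U$-morphism $f\colon\cX\to\cA$ whose fibrewise images have dimension $n$. We also obtain a relative correspondence $\Gamma$ that acts as zero on $R^np_\ast\QQ$ and satisfies
\[ \Gamma\circ f^\ast\circ\pi^m_\prim=f^\ast\circ\pi^m_\prim . \]

Consider the class $f^\ast\kappa\in H^m(\cX,\VV^\vee)$. Since $\kappa$ is fixed by $\pi^m_\prim$, the class $f^\ast\kappa$ is fixed by $\Gamma$. Since $c(f)$ is homologically trivial, $f^\ast\kappa$ vanishes on the fibres. By \eqref{leray} it lies in $H^1(U,R^np_\ast\QQ\otimes\VV^\vee)$, where $\Gamma$ acts as zero. Hence
\begin{equation}\label{vanish}
f^\ast\kappa=0\qquad\hbox{in }H^m(\cX,\VV^\vee).
\end{equation}

Let $\cY\subset\cA$ be the closure of $f(\cX)$; it has dimension $m$. Choose a closed subvariety $\cZ_U\subset\cX$ that maps generically finitely onto $f(\cX)$. Choose a projective compactification $\cZ$ of $\cZ_U$ to which $f$ extends as a morphism $h\colon\cZ\to\cY$. As $\cZ_U$ is proper over $U$, it is the full preimage of $U$ in $\cZ$. As $\cZ$ is irreducible of dimension $m$, every fibre of $\cZ\to B$ has dimension $n$.

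By \eqref{vanish}, the class $h^\ast\kappa$ vanishes over $U$. For $b\in B\setminus U$ the abelian variety $\cA_b$ is Hodge-generic, so by Lemma \ref{hodge} the class $h^\ast\kappa$ vanishes on the fibre $\cZ_b$. Lemma \ref{cup} gives $h^\ast\kappa\cup h^\ast\kappa=0$. By Lemma \ref{square},
\[ 0=\int_\cZ Q(h^\ast\kappa,h^\ast\kappa)=c\,\deg(h)\ \theta^m\cdot\cY ,\qquad c\neq0. \]
This contradicts Theorem \ref{bog}.
\end{proof}

For curves, the Hodge index theorem allows us to pass to algebraic equivalence.

\begin{theorem}\label{main1}
Let $g\ge3$, let $S\subset\Ag$ be generic in codimension one, and let $A$ be a very general point of $S$. Let $C$ be a smooth projective curve with a non-constant morphism to $A$. Then the Ceresa cycle
\[ [C]-(-1)_\ast[C]\ \in\ CH_1(\jac(C))_\QQ \]
is not algebraically equivalent to zero.
\end{theorem}

\begin{proof}
Suppose that the Ceresa cycle equals $Z_\ast(a)$, where $a$ is a divisor of degree zero on a smooth projective curve and $Z$ is a correspondence. Spread out this relation, a point of $C$ and the map $C\to A$ over an affine curve $U\subset B$. We obtain a smooth family of curves $p\colon\cC_U\to U$, embedded in its Jacobian $\cJ$. Let $\HH_J$ be the local system of first homology groups of the fibres.

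Let $r\ge1$ be the rank of $\Hom(\cJ_b,\cA_b)$ for very general $b\in U$. Passing to a finite \'etale cover of $U$, and to the corresponding cover of $B$, we may assume that a basis of this group is defined over $U$. It gives a morphism
\[ u=(u_1,\dots,u_r)\colon\ \cC\to\cA^r, \]
where $p\colon\cC\to B$ is a suitable smooth projective surface completing $\cC_U$, and $\cA^r$ is the fibre power over $B$. It also gives a decomposition $\HH_J\cong\HH^r\oplus\MM$, orthogonal for the intersection form. We write $H$ and $M$ for the stalks of $\HH$ and $\MM$ at a very general point $b$, and $p_\ast$ for integration along the fibres.

\medskip\noindent
{\em Step 1: the consequence of algebraic triviality.}
Let $\LL\subset\HH_J^{\otimes3}$ be the largest subvariation of Hodge structure of level $\le1$. Let $k_J\in H^1(\cC_U,\HH_J)$ be any class that restricts to the identity on the fibres. We claim that
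\begin{equation}\label{level}
p_\ast(k_J^{\otimes 3})\in H^1(U,\LL).
\end{equation}
Assume first that $k_J$ is the restriction of $k_\cJ$. Since $(-1)^\ast k_\cJ=-k_\cJ$, the class $2p_\ast(k_J^{\otimes3})$ is the fibre integral of $k_\cJ^{\otimes 3}$ over the Ceresa cycle. By \eqref{leray}, the class of $a$ lies in $H^1(U,\LL')$, where $\LL'$ is the variation of first cohomology groups of the auxiliary curves. So $2p_\ast(k_J^{\otimes3})$ is the image of this class under a map $\LL'\to\HH_J^{\otimes3}$ which, up to Tate twist, is a morphism of variations of Hodge structure. This gives \eqref{level} in this case. Any other choice of $k_J$ differs by some $\alpha\in H^1(U,\HH_J)$. This changes $p_\ast(k_J^{\otimes3})$ by permutations of $p_\ast(k_J^{\otimes2})\otimes\alpha$, and these lie in $H^1(U,\LL)$. The claim follows.

The Lie algebra of the Hodge group of $\cJ_b$ is reductive and surjects onto $\fsp(H)$. So it has the form $\fsp(H)\oplus\fg'$, with $\fg'$ acting trivially on $H$. On the irreducible $\fsp(H)$-module with highest weight $\lambda$, the $\fsp(H)$-component of the Hodge grading $p-q$ has extreme eigenvalues $\pm|\lambda|$. Hence a representation of the Hodge group of level $\le 1$ contains only trivial and standard $\fsp(H)$-modules.

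Apply this first to $M$. Its standard-isotypic part is $H\otimes\Hom_{\fsp(H)}(H,M)$, and the second factor must be of type $(0,0)$. By the definition of $r$ this factor is zero. Thus $\fsp(H)$ acts trivially on $M$. Now apply it to $\LL_b$. Let $\Pi$ be the projector of $H\otimes H$ onto its line of $\fsp(H)$-invariants. All constituents of $(1-\Pi)(H\otimes H)$ have $|\lambda|=2$, and all constituents of $H^{\otimes 3}$ have $|\lambda|$ odd. We conclude that:
\begin{enumerate}[(A)]
\item $\LL$ projects to zero in each copy of $(1-\Pi)(\HH\otimes\HH)\otimes\MM$;
\item $\LL$ projects into the standard-isotypic part of each copy of $\HH^{\otimes3}$.
\end{enumerate}

\medskip\noindent
{\em Step 2: normalization.}
From now on we use real coefficients. Put $\WW=\HH\otimes\RR^r$, $N=gr$, and
\[ k=(k_1,\dots,k_r)=u^\ast k_{\cA^r}\in H^1(\cC,\WW). \]
The classes $t_{ij}=\psi(k_i,k_j)$ are divisor classes, symmetric in $i$ and $j$. Their degrees on the fibres form a positive definite matrix. After a change of basis of $\RR^r$, we may assume that $t_{ij}$ has degree $2g$ if $i=j$, and degree $0$ otherwise. Let $\Psi$ be the symplectic form $\psi\oplus\dots\oplus\psi$ on $\WW$ in this basis, and put
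\[ \Theta=\tfrac12\Psi(k,k)=\tfrac12\textstyle\sum_i t_{ii}. \]
This is a rational divisor class of degree $N$ on the fibres. The classes $u_1^\ast\theta$ and $\Theta-\varepsilon u_1^\ast\theta$ are nef for small $\varepsilon>0$, being pullbacks of classes attached to positive semidefinite forms on $\cA^r$. So Theorem \ref{bog} gives
\begin{equation}\label{pos}
\Theta^2>0 .
\end{equation}
The tensor $p_\ast(k\otimes k)$ is a Hodge class, hence $\Sp(H)$-invariant, and it is therefore determined by the degrees of the $t_{ij}$. In a symplectic basis of $\WW$ one finds
\begin{equation}\label{dual}
p_\ast\bigl(\Psi(\alpha,k)\,k\bigr)=-\alpha\qquad\hbox{for }\alpha\in H^1(B,\WW).
\end{equation}

Call $\alpha\in H^1(B,\WW)$ {\em algebraic\/} if it is a linear combination of classes $s^\ast k_{\cA^r}$ with $s\in\cA^r(B)$. If $\alpha$ is algebraic, then $\Psi(\alpha,k)$ is a divisor class, as one sees by comparing $\Psi(k,k)$ for the maps $u$, $s$ and $u+s$. If $D$ is a divisor class on $\cC$, then $p_\ast(Dk)$ is algebraic. Indeed, a vertical curve gives zero, and a horizontal curve gives the class of the trace of $u$ along it.

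By \eqref{dual}, replacing $k$ by $k+\alpha$ changes $p_\ast(\Theta k)$ by $(N-1)\alpha$. So, replacing $u$ by a multiple and adding a section of $\cA^r$, we may assume that
\begin{equation}\label{centre}
p_\ast(\Theta k)=0 .
\end{equation}
The inequality \eqref{pos} holds for the new $u$, with the same proof. We complete $k$ to a class $k_J=(k,k')$ on $\cC_U$ as in Step 1, with $k'\in H^1(\cC_U,\MM)$. By orthogonality, $p_\ast(k\otimes k')=0$.

\medskip\noindent
{\em Step 3: a decomposition of $k\otimes k$.}
Put
\[ K=k\otimes k\in H^2(\cC,\WW^{\otimes2}),\qquad \delta=p_\ast(k^{\otimes3})\in H^1(B,\WW^{\otimes 3}). \]
The tensor $\delta$ is antisymmetric, because $k$ has odd degree. Let $\rho\in H^2(\cC,\WW^{\otimes2})$ be minus the contraction of the last two factors of $p^\ast\delta\otimes k$ by $\Psi$, and put $\sigma=K-\rho$. The class $\rho$ vanishes on every fibre. By the computation \eqref{dual},
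\begin{equation}\label{orth}
p_\ast(\rho\otimes k)=\delta,\qquad p_\ast(\sigma\otimes k)=0 .
\end{equation}

We let endomorphisms of $H\otimes H$ act on $\WW^{\otimes2}=\HH^{\otimes 2}\otimes(\RR^r)^{\otimes 2}$ through the first factor, and we put $\sigma'=(1-\Pi)\sigma$. If $\cA_b$ is Hodge-generic, then $(1-\Pi)K$ vanishes on $\cC_b$, because $H^2(\cC_b)$ is of type $(1,1)$. So $\sigma'$ vanishes on the fibres over $B\setminus U$. It also vanishes on the very general fibre, and hence on all fibres over $U$.

By \eqref{leray} and Poincar\'e duality on the fibres, the restriction of $\sigma'$ to $\cC_U$ is then determined by $p_\ast(\sigma'\otimes k)$ and $p_\ast(\sigma'\otimes k')$. The first is zero by \eqref{orth}. The second equals $p_\ast((1-\Pi)K\otimes k')$, which is zero by \eqref{level} and (A). So $\sigma'$ vanishes on $\cC_U$, and Lemma \ref{cup} gives
\begin{equation}\label{null}
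\sigma'\cup\sigma'=0 .
\end{equation}

\medskip\noindent
{\em Step 4: two intersection numbers.}
Write $\langle\ ,\ \rangle$ for the forms induced by $\Psi$ on the tensor powers of $\WW$. On $H^2(\cC,\WW^{\otimes2})$ consider the symmetric form $(x,y)=\int_\cC\langle x,y\rangle$. By the definition of $\rho$,
\begin{equation}\label{adj}
(x,\rho)=\pm\int_B\langle p_\ast(x\otimes k),\delta\rangle ,
\end{equation}
with a sign independent of $x$.

Let $\tau$ be the exchange of the two factors of $H\otimes H$, and put $\Omega=2g\,\Pi-\tau$. This self-adjoint operator acts on $\sym^2H$, on the primitive part of $\bigwedge^2H$ and on the invariant line by $-1$, $1$ and $2g+1$ respectively. The Casimir operator $\mathrm{Cas}$ of $\fsp(H)$, normalized to be $2g+1$ on $H$, acts on these three modules by $4g+4$, $4g$ and $0$. So $\Omega=(2g+1)-\frac12\mathrm{Cas}$ on $H\otimes H$, and consequently
\[ \Omega_{12}+\Omega_{13}+\Omega_{23}=\tfrac12\bigl(3(2g+1)-\mathrm{Cas}\bigr)\qquad\hbox{on }H^{\otimes3}. \]
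By \eqref{level} and (B), and since restriction from $B$ to $U$ is injective on $H^1$, this operator multiplies $\delta$ by $2g+1$. As $\delta$ is antisymmetric, the three numbers $\int_B\langle\Omega_{ab}\delta,\delta\rangle$ are equal. Together with \eqref{orth} and \eqref{adj}, this gives
\[ (\Omega\rho,\rho)=\tfrac{2g+1}{3}\,(\rho,\rho),\qquad (\sigma,\rho)=(\Omega\sigma,\rho)=0 . \]
Put $E=(\Pi\sigma,\Pi\sigma)$. By \eqref{null},
\[ (\sigma,\sigma)=E,\qquad(\Omega\sigma,\sigma)=(2g+1)E . \]
Finally, graded commutativity gives
\[ \langle K,K\rangle=-\Bigl(\sum_i t_{ii}\Bigr)^2=-4\Theta^2,\qquad
\langle\tau K,K\rangle=\sum_{i,j}t_{ij}^2=2g\,\langle\Pi K,K\rangle , \]
so that $(\Omega K,K)=0$. Expanding $K=\rho+\sigma$ in $(K,K)$ and in $(\Omega K,K)$, we obtain
\[ (\rho,\rho)+E=-4\Theta^2,\qquad \tfrac13(\rho,\rho)+E=0 . \]
Therefore
\begin{equation}\label{E}
E=2\,\Theta^2 .
\end{equation}

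\medskip\noindent
{\em Step 5: the Hodge index theorem.}
Let $s_{ij}\in H^2(\cC,\RR)$ be obtained by applying $\psi$ to the $(i,j)$ component of $\sigma$. Then $E=\frac1{2g}\sum_{i,j}s_{ij}^2$, and
\[ s_{ij}=t_{ij}+\Psi\bigl(p_\ast(t_{ij}k),k\bigr). \]
By Step 2, $s_{ij}$ is a divisor class with the same degree on the fibres as $t_{ij}$. By \eqref{centre}, $\sum_is_{ii}=2\Theta$. Put $s'_{ii}=s_{ii}-2\Theta/r$, and $s'_{ij}=s_{ij}$ for $i\neq j$. These classes have degree zero on the fibres, so $(s'_{ij})^2\le0$ by the Hodge index theorem. Since $\sum_i s'_{ii}=0$, we get
\[ E=\frac1{2g}\Bigl(\frac{4\Theta^2}{r}+\sum_{i,j}(s'_{ij})^2\Bigr)\ \le\ \frac{2\,\Theta^2}{N}. \]
As $N>1$, this contradicts \eqref{pos} and \eqref{E}.
\end{proof}

The last theorem makes no genericity assumption. It extends Pirola's rigidity theorem \cite{Pir}. The proof is a Mumford-type argument with holomorphic forms, close to those of \cite{Vgon}.

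\begin{theorem}\label{rigid}
Let $A$ be an abelian variety defined over an algebraically closed subfield $k_0\subset\C$. Let $X$ be a complex variety with an MCK decomposition, and let $f\colon X\to A_\C$ be a morphism. Then some translate of $f(X)$ is defined over $k_0$.

In particular, the subvarieties of a given complex abelian variety that are dominated by a variety with an MCK decomposition form countably many translation classes.
\end{theorem}

\begin{proof}
Translate $f$ as in Lemma \ref{graded}, and put $m=\dim f(X)+1$. Spread out $X$, $f$, $\pi^m_X$ and the relation of Lemma \ref{graded} over a smooth $k_0$-variety $T$. This gives a smooth projective family $\cX\to T$ and a $k_0$-morphism $f\colon\cX\to A$.

Let $\omega$ be a holomorphic $m$-form on $A_\C$. The class of $f^\ast\omega$ in $H^m(\cX_\C,\C)$ is fixed by $\pi^m_X$. It vanishes on the fibres, so it lies in the first step of the Leray filtration. There $\pi^m_X$ is nilpotent, since it kills the cohomology of the fibres in degrees $<m$. So the class is zero. The form $f^\ast\omega$ extends holomorphically to a smooth compactification of $\cX_\C$, and such forms inject into the cohomology of $\cX_\C$ \cite[Corollaire 3.2.13]{Hodge2}. Hence $f^\ast\omega=0$.

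As this holds for every $\omega$, the closure of $f(\cX)$ has dimension $<m$. It is irreducible, it is defined over $k_0$, and it contains $f(X)$. So it equals $f(X)$. For the last assertion, take $k_0$ countable.
\end{proof}

\begin{corollary}
Let $(A,L)$ be a very general polarized abelian variety of dimension $g\ge2$ and of any given type, and let $X\in|L|$ be a very general smooth member. Then $X$ has an MCK decomposition if and only if it is a curve of genus $2$.
\end{corollary}

\begin{proof}
Curves of genus $2$ are hyperelliptic, so they have an MCK decomposition \cite[Example 8.16]{SV}. For $g\ge3$, apply Theorem \ref{main} and Proposition \ref{examples}. If $g=2$ and $L$ is not principal, then $|L|$ has positive dimension and meets each translation class in a finite set, so Theorem \ref{rigid} applies.
\end{proof}

\section{Closing remarks}

\begin{remark}\label{sharp}
Let $C$ be a hyperelliptic curve of genus $g$. The powers $C^n$ have MCK decompositions \cite{SV}, and their images in $\jac(C)$ have every dimension between $0$ and $g$. So the hypothesis $g\ge3$ cannot be dropped, and for $g=3$ the bound $g-3$ on the codimension is optimal. For $g=2$, the proof fails because every complete curve in moduli meets the locus of products of elliptic curves. There $H^2_\prim$ is reducible, and Lemma \ref{hodge} does not apply. We do not know the optimal bound on the codimension when $g\ge4$.
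\end{remark}

\begin{remark}
For a curve in its Jacobian, the cycle $c(f)$ is a form of the Gross--Schoen modified diagonal. Zhang \cite{Zh} expresses the height of the modified diagonal as a global term minus local terms at the singular fibres. The proof of Theorem \ref{main} can be read in the same way: Lemma \ref{square} gives the global term in any dimension, and Lemma \ref{hodge} says that the local terms vanish.
\end{remark}

\begin{remark}
Three questions are left open. Does Theorem \ref{main} hold modulo algebraic equivalence when $n\ge2$? Does the conclusion of Theorem \ref{main} hold for some abelian variety of dimension $\ge3$ over $\overline{\QQ}$? If $X$ has an MCK decomposition and maps generically finitely onto a very general abelian variety of dimension $\ge3$, is $X$ birational to an abelian variety?
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beau} A. Beauville, Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne, Math. Ann. 273 (1986), 647--651.

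\bibitem{BDDS} T. Bhatnagar, S. Devadas, T. D'Nelly-Warady and P. Srinivasan, Covers of curves, Ceresa cycles, and unlikely intersections, arXiv:2603.01445.

\bibitem{CGHX} S. Cantat, Z. Gao, P. Habegger and J. Xie, The geometric Bogomolov conjecture, Duke Math. J. 170 (2021), 247--277.

\bibitem{Cere} G. Ceresa, $C$ is not algebraically equivalent to $C^-$ in its Jacobian, Ann. of Math. 117 (1983), 285--291.

\bibitem{CP} A. Collino and G. P. Pirola, The Griffiths infinitesimal invariant for a curve in its Jacobian, Duke Math. J. 78 (1995), 59--88.

\bibitem{Hodge2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Hodge3} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{Weil1} P. Deligne, La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DM} C. Deninger and J. Murre, Motivic decomposition of abelian schemes and the Fourier transform, J. Reine Angew. Math. 422 (1991), 201--219.

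\bibitem{FLV} L. Fu, R. Laterveer and Ch. Vial, Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type, Ann. Mat. Pura Appl. 200 (2021); arXiv:1911.06580.

\bibitem{GH} Z. Gao and P. Habegger, Heights in families of abelian varieties and the geometric Bogomolov conjecture, Ann. of Math. 189 (2019), 527--604.

\bibitem{Gub} W. Gubler, The Bogomolov conjecture for totally degenerate abelian varieties, Invent. Math. 169 (2007), 377--400.

\bibitem{Hoyt} W. Hoyt, On products and algebraic families of Jacobian varieties, Ann. of Math. 77 (1963), 415--423.

\bibitem{KM} N. Kawazumi and S. Morita, The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes, Math. Res. Lett. 3 (1996), 629--641.

\bibitem{Ku1} K. K\"unnemann, A Lefschetz decomposition for Chow motives of abelian schemes, Invent. Math. 113 (1993), 85--102.

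\bibitem{Ku2} K. K\"unnemann, On the Chow motive of an abelian scheme, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 189--205.

\bibitem{LS} J. Laga and A. Shnidman, Vanishing criteria for Ceresa cycles, arXiv:2406.03891.

\bibitem{Lat} R. Laterveer, On the tautological ring of Humbert curves, arXiv preprint, November 2022.

\bibitem{Pir} G. P. Pirola, Curves on generic Kummer varieties, Duke Math. J. 59 (1989), 701--708.

\bibitem{PZ} G. P. Pirola and F. Zucconi, Variations of the Albanese morphisms, J. Algebraic Geom. 12 (2003), 535--572.

\bibitem{QZ} C. Qiu and W. Zhang, Vanishing results in Chow groups for the modified diagonal cycles, Tunis. J. Math. 6 (2024).

\bibitem{SV} M. Shen and Ch. Vial, The Fourier transform for certain hyperK\"ahler fourfolds, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

\bibitem{SS} A. Shnidman and N. Sweeting, Griffiths non-vanishing in families of triple products of curves, arXiv:2612.00332.

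\bibitem{Vdec} C. Voisin, Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces, Geom. Topol. 16 (2012), 433--473.

\bibitem{Vgon} C. Voisin, Chow rings and gonality of general abelian varieties, Ann. H. Lebesgue 1 (2018), 313--332.

\bibitem{Zh} S.-W. Zhang, Gross--Schoen cycles and dualising sheaves, Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
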